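\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Kinf}{K^{\aleph_0}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[One strategy for the vertex-coloured $\Kinf$ game]{The $\Kinf$ game: One strategy for all vertex colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maker and Breaker take turns claiming edges of a countably infinite complete graph whose vertices are partitioned into infinite colour classes.
Bowler, Emde and Gut showed that Maker can claim an infinite complete subgraph meeting every class infinitely often if and only if the number of classes is finite, and that otherwise she can still meet infinitely many classes infinitely often.
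We give a short proof of this theorem.
Maker uses the same strategy in both cases: she works through a list, fixed before the game, of families of vertex sets, and for each family she joins a new vertex to all its members.
A single lemma about neighbourhoods then lets us choose the complete subgraph one vertex at a time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many classical games ask the players to occupy a prescribed pattern on a board.
In a \emph{Maker-Breaker} game only one player, Maker, pursues the pattern, and her opponent Breaker wins if she fails.
For finite patterns there is an extensive theory, for which we refer to Beck~\cite{B08}.
Infinite patterns bring a new difficulty.
If Maker wants an infinite complete graph $\Kinf$, then Breaker can make any one of her edges $xy$ useless, by answering $vx$ with $vy$ and vice versa for all other vertices $v$.
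So she cannot commit herself to a finite piece of her $\Kinf$ while the game is running.

Bowler, Emde and Gut~\cite{BEG23} proved that Maker can nevertheless build a $\Kinf$.
Their main result concerns a board whose vertices have been coloured so that every colour class is infinite, and it has three parts.
\begin{enumerate}[label=(\roman*)]
\item\label{part:finite} If there are finitely many colours, Maker can claim a $\Kinf$ with infinitely many vertices of each colour.
\item\label{part:breaker} If there are infinitely many colours, Breaker can ensure that every $\Kinf$ of Maker misses infinitely many of them.
\item\label{part:infinite} If there are infinitely many colours, Maker can still claim a $\Kinf$ that has infinitely many vertices in each of infinitely many colour classes.
\end{enumerate}

The work lies in \ref{part:finite} and \ref{part:infinite}.
In~\cite{BEG23} Maker leads each new vertex through a system of nested complete graphs.
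At every step she determines a target colour and a set of candidates, and balances her choices among the candidates according to the earlier play.
Bowler and Gut~\cite{BG24} adapted this method to a game on the rationals.
For the uncoloured game, Bowler, Gut, Jo\'o and Pitz~\cite{BGJP23} gave a short argument in which Maker grows a binary tree.
The simplest earlier proof of \ref{part:finite} that we know is due to Arlt, and is presented by Bowler, Gut and Ortm\"uller in~\cite[Section~3]{BGO26}.
There, with $k$ colours, Maker grows a $(k+1)$-ary tree.
Before each new vertex she computes a \emph{wish function} from the leaves down to the root, which yields a colour and a binary subtree.
She wins an auxiliary game on that subtree, and in the end K\H{o}nig's lemma supplies the $\Kinf$.
That proof also bounds the number of moves needed for finite complete subgraphs, which we do not attempt, but as presented there it does not cover \ref{part:infinite}.

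In our proof Maker maintains no tree, no counters and no complete subgraphs at all.
She only makes sure of the following: whenever $S_1,\dots,S_r$ are finite vertex sets with $\sum_j 1/\abs{S_j}\leq 1$, infinitely many vertices of each colour have a neighbour in every $S_j$.
This is easy to achieve, by taking the smallest set first.
The point is that, with a smaller constant in place of~$1$, the property passes to the neighbourhoods of all but boundedly many vertices.
We prove these two facts in Section~\ref{sec:strategy}.
Part~\ref{part:finite} follows at once in Section~\ref{sec:finite}, and \ref{part:infinite} needs one further use of the pigeonhole principle, in Section~\ref{sec:maker}.
For completeness, Section~\ref{sec:breaker} contains the proof of \ref{part:breaker}, which is that of~\cite{BEG23} in condensed form.
Section~\ref{sec:open} lists two questions.

Two further ideas are taken from~\cite{BEG23}: Breaker has had few moves at a vertex that was recently untouched, and the $\Kinf$ can be selected after the game while keeping a supply of common neighbours in enough colours.
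Measuring a family of sets by a sum of weights is familiar from Erd\H{o}s and Selfridge~\cite{ES73}, and the way Lemma~\ref{lem:key} merges counterexamples recalls the usual proof that one part of any finite partition of the random graph is again the random graph (see Cameron~\cite{C97}).
No result from these sources is used in our proofs.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$.
The \emph{board} is the complete graph $G$ on a countably infinite set $V$.
A \emph{colouring} is a map $c\colon V\to[k]$ or $c\colon V\to\N$ for which every \emph{colour class} $V_i:=c^{-1}(i)$ is infinite.
Maker (she) and Breaker (he) take alternate turns, indexed by $\N$, and in each turn the player claims one unclaimed edge.
It will not matter who starts.
At any moment of the game, a vertex is \emph{fresh} if no edge at it has been claimed.
All but finitely many vertices are fresh at each moment.

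The graph on $V$ formed by Maker's edges at the end of the game is denoted by $G_M$, and the words \emph{neighbour} and \emph{clique} refer to this graph.
We write $N(x)$ for the set of neighbours of $x$, and $N(K):=\bigcap_{x\in K}N(x)$ for the set of \emph{common} neighbours of a finite set $K$, with $N(\emptyset):=V$.
Note that $N(K)$ is disjoint from $K$.

A \emph{family} is a finite set $\cS$ of non-empty finite subsets of $V$, and its \emph{weight} is
\[
\sum_{S\in\cS}\frac{1}{\abs{S}}.
\]
A vertex \emph{dominates} $\cS$ if it has a neighbour in every member of $\cS$.
For $m\in\N$, a set $W\subseteq V$ is \emph{$m$-large} if every family of weight at most $1/m$ is dominated by infinitely many vertices of $W$.
The members of the family need not be disjoint, nor contained in $W$.
In particular, $m$-large sets are infinite.

\section{The basic strategy}\label{sec:strategy}

Maker's \emph{domination strategy} is as follows.
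There are only countably many pairs $(i,\cS)$ of a colour $i$ and a non-empty family $\cS$ of weight at most $1$.
Before the game she writes them in a sequence in which each pair occurs infinitely often, and she then devotes one \emph{phase} of the game to each term.
In a phase for $(i,\cS)$ she picks a fresh vertex $w\in V_i\setminus\bigcup\cS$ and lists the members of $\cS$ as $S_1,\dots,S_r$ with $\abs{S_1}\leq\dots\leq\abs{S_r}$.
For $j=1,\dots,r$ she claims an edge from $w$ to $S_j$, skipping $j$ if she already has one.

\begin{lem}\label{lem:strategy}
Maker can always follow the domination strategy, and if she does, then every colour class is $1$-large.
\end{lem}

\begin{proof}
In any phase we have $j/\abs{S_j}\leq 1/\abs{S_1}+\dots+1/\abs{S_j}\leq 1$, so $\abs{S_j}\geq j$.
When Maker comes to $S_j$, Breaker has moved at most $j-1$ times since she picked the fresh vertex $w$.
So he does not own all the edges from $w$ to $S_j$, and she can proceed.
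Thus the phase ends after finitely many turns, with $w$ dominating $\cS$ and no longer fresh.
Each pair $(i,\cS)$ has infinitely many phases, so infinitely many vertices of $V_i$ dominate $\cS$.
The empty family is dominated by every vertex.
\end{proof}

This is all we need to know about Maker's play.
The next lemma holds in any graph.

\begin{lem}\label{lem:key}
If $W$ is $m$-large, then there are fewer than $2m$ vertices $x$ for which $W\cap N(x)$ is not $4m^2$-large.
\end{lem}

\begin{proof}
Suppose that $X$ is a set of $2m$ such vertices.
For each $x\in X$ choose a family $\cS_x$ of weight at most $1/(4m^2)$ that is dominated by only finitely many vertices of $W\cap N(x)$.
The family
\[
\cS:=\{X\}\cup\bigcup_{x\in X}\cS_x
\quad\text{has weight at most}\quad
\frac{1}{2m}+\frac{2m}{4m^2}=\frac1m .
\]
Any vertex of $W$ that dominates $\cS$ has a neighbour $x\in X$, so it lies in $W\cap N(x)$ and dominates $\cS_x$.
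Hence there are only finitely many such vertices, although $W$ is $m$-large.
\end{proof}

Let us restate this in the form in which it will be used.
Put $m_0:=1$ and $m_{n+1}:=4m_n^2$.
A colour $i$ is \emph{alive at} a finite set $K\subseteq V$ if $V_i\cap N(K)$ is $m_{\abs{K}}$-large.
In that case, a vertex $x\notin K$ \emph{kills} $i$ if $i$ is not alive at $K\cup\{x\}$.
When Maker follows the domination strategy, Lemma~\ref{lem:strategy} and Lemma~\ref{lem:key}, applied to $W=V_i\cap N(K)$, give:
\begin{enumerate}[label=($\square$\arabic*)]
\item\label{start} Every colour is alive at $\emptyset$.
\item\label{step} If $i$ is alive at $K$, then $V_i\cap N(K)$ is infinite and fewer than $2m_{\abs{K}}$ vertices kill $i$.
\end{enumerate}

As in~\cite{BEG23}, nothing essential changes if Breaker may claim a fixed number $b$ of edges per turn.
Maker then lists only the families of weight at most $1/b$, for which $\abs{S_j}\geq bj>b(j-1)$.
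Every colour class becomes $b$-large, and \ref{start} and \ref{step} hold with $m_0:=b$.

\section{Finitely many colours}\label{sec:finite}

We can now prove \ref{part:finite}.
The case $k=1$ is the uncoloured game.

\begin{theorem}\label{thm:finite}
Let $c\colon V\to[k]$ be a colouring.
If Maker follows the domination strategy, then $G_M$ contains a $\Kinf$ with infinitely many vertices of every colour.
\end{theorem}

\begin{proof}
We construct an increasing sequence of finite cliques at which all $k$ colours are alive.
By \ref{start} we can begin with $\emptyset$.
Given such a clique $K$ and any colour $i$, by \ref{step} the set $V_i\cap N(K)$ is infinite, while only finitely many vertices kill a colour.
So we can add to $K$ a vertex of $V_i\cap N(K)$ that kills none.
Let $i$ run cyclically through $[k]$ and take the union of the resulting cliques.
\end{proof}

\section{Infinitely many colours}\label{sec:infinite}

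Throughout this section $c\colon V\to\N$ is a colouring.
We first see why Maker has to give up some colours, and then that she can keep infinitely many.

\subsection{Asking for all colours}\label{sec:breaker}

Going through an enumeration of the edges of $G$, Breaker chooses an injective map $f\colon E(G)\to\N$ with $f(xy)>\max\{c(x),c(y)\}$ for every edge $xy$.
For each edge $xy$ and each vertex $v$ of colour $f(xy)$, he pairs $vx$ with $vy$.
If Maker claims an edge whose partner is unclaimed, he claims the partner, and otherwise he plays arbitrarily.
This is the \emph{pairing strategy} of~\cite[Section~5.1]{BEG23}.

\begin{lem}\label{lem:breaker}
The pairs are disjoint, and if Breaker follows the pairing strategy, then every $\Kinf$ in $G_M$ misses infinitely many colours.
\end{lem}

\begin{proof}
Either edge of a pair $\{vx,vy\}$ determines that pair: $v$ is its end of larger colour, and $xy=f^{-1}(c(v))$.
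So the pairs are disjoint, and Maker never gets both edges of one.
A clique containing $x$ and $y$ therefore has no vertex of colour $f(xy)$.
The lemma follows since a $\Kinf$ has infinitely many edges and $f$ is injective.
\end{proof}

\subsection{Asking for infinitely many colours}\label{sec:maker}

So far we have only used that the number of vertices killing a colour is finite.
For \ref{part:infinite} we use that the bound in \ref{step} is the same for all colours.

\begin{theorem}\label{thm:infinite}
If Maker follows the domination strategy, then $G_M$ contains a $\Kinf$ with infinitely many vertices in each of infinitely many colour classes.
\end{theorem}

\begin{proof}
Call a finite clique $K$ \emph{good} if infinitely many colours are alive at $K$, among them all colours in $c[K]:=\{c(v)\colon v\in K\}$.

\textbf{Initial step:}
The empty clique is good by \ref{start}.

\textbf{Recursion step:}
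Let $K$ be good and let $i$ be any colour alive at $K$.
We show that $K\cup\{x\}$ is good for some $x\in V_i\cap N(K)$.
As $c[K]\cup\{i\}$ is finite, \ref{step} lets us choose a set $X$ of $2m_{\abs{K}}$ vertices of $V_i\cap N(K)$, none of which kills a colour in $c[K]\cup\{i\}$.
Again by \ref{step}, each of the infinitely many colours alive at $K$ is alive at $K\cup\{x\}$ for at least one $x\in X$.
Since $X$ is finite, the same $x$ works for infinitely many colours, and then $K\cup\{x\}$ is good.

Thus a good clique can be extended to a good clique by a vertex of any colour that it already uses, and also by a vertex of some colour that it does not yet use.
Starting from $\emptyset$, we extend in rounds.
In each round we add a vertex of a new colour, and then one further vertex of every colour used so far.
The union of these cliques uses infinitely many colours, each of them infinitely often.
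\end{proof}

\section{Open problems}\label{sec:open}

By Theorem~\ref{thm:infinite} Maker can make the set of colours occurring infinitely often in her $\Kinf$ infinite, and by Lemma~\ref{lem:breaker} she cannot make it cofinite.
One may ask what happens in between.

\begin{question}
For which collections $\mathcal{C}$ of subsets of $\N$, closed under taking supersets, can Maker claim a $\Kinf$ such that the set of colours occurring infinitely often in it belongs to $\mathcal{C}$?
\end{question}

Bowler, Emde and Gut~\cite[Section~6]{BEG23} also asked about the corresponding game on hypergraphs, and we do not know the answer.
Our proof suggests the following approach.

\begin{question}
For $r\geq3$, is there a notion of largeness for $r$-uniform hypergraphs that Maker can secure by working through a fixed list of finite tasks, and that forces an infinite complete subhypergraph?
\end{question}

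\end{document}
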